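\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=32truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\D}{D^b}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
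\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UC}{\mathcal{C}}
\newcommand{\Tilt}{\mathcal{T}}
\newcommand{\ST}{\mathrm{T}}
\newcommand{\LB}{\mathrm{L}}
\newcommand{\mm}{\mathfrak{m}}

\title[Spherical classes and periodic mutations]{Spherical classes, $\Gamma_1(5)$ and periodic mutations \\ for the Abuaf flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the classes of all spherical objects on the local model of the Abuaf flop, and the action of all derived autoequivalences on its Grothendieck group.
The image is $\{\pm1\}\times\Gamma_1(5)$, and $\Gamma_1(5)$ lifts to a group freely generated by a line bundle and two spherical twists.
As a consequence, ``flop-flop=twist'' holds in K-theory for every pair of flop functors.
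We also settle ``multi-mutation=twist'' for every non-commutative crepant resolution of the singularity and every indecomposable summand: if iterated mutation is periodic, then the period is four and the composite is a spherical twist.
Non-periodic mutation does occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $V$ be a symplectic vector space of dimension four.
Its Lagrangian Grassmannian $Q$ is a quadric threefold, with tautological subbundle $\Sub$.
The total space $Y=\Tot(\Sub(-1))$ is a small resolution of $\operatorname{Spec}R$, where $R=H^0(Y,\OO_Y)$.
The \textit{Abuaf flop} replaces the zero section $Q\subset Y$ by $\PP(V)$ and produces a second small resolution $Y'$.

Segal \cite{Seg16} proved that $\D(Y)\simeq\D(Y')$.
Hara \cite{Hara} constructed further equivalences from tilting bundles.
He showed that two of them differ from Segal's by the spherical twists around $\Sub|_Q$ and $\OO_Q(-1)$ (``flop-flop=twist'').
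He also showed, for one non-commutative crepant resolution (= NCCR) of $R$ and one of its summands, that four Iyama--Wemyss mutations (= IW mutations) compose to a spherical twist (``multi-mutation=twist'').
Other approaches to the equivalence and to flop-flop functors are in \cite{Mor,Bar}.

These results concern particular functors and particular modules, which leaves the following questions.

\begin{que}\label{que}
\begin{enumerate}
\item Which group do the twists generate, and are there other spherical objects?
\item How are two arbitrary equivalences $\D(Y)\to\D(Y')$ related?
\item What does iterated IW mutation do to an arbitrary NCCR of $R$?
\end{enumerate}
\end{que}

We compute the group in (1), and we answer the rest of (1) and (2) on the level of Grothendieck groups.
We answer (3) for mutation at any indecomposable summand.

\subsection{Spherical objects and autoequivalences}

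Let $K_Q$ be the Grothendieck group of complexes on $Y$ supported on $Q$.
It is isomorphic to $K(Q)\simeq\ZZ^4$.
For a class $x$ with rank $r$ and first Chern class $d\,c_1(\OO_Q(1))$ on $Q$, put $v(x):=(d,r)$.
Write $\Sub_Q$ for $\Sub$ regarded as a sheaf on the zero section, and put
\[ \LB:=-\otimes\OO_Y(1),\qquad \Gamma:=\langle \LB,\ST_{\OO_Q},\ST_{\Sub_Q}\rangle\subset\Auteq(\D(Y)). \]

\begin{thm}[see Section \ref{sect: classes}]\label{thm: classes}
Every spherical object of $\D(Y)$ is supported on $Q$, and up to sign its class lies in the $\Gamma$-orbit of $[\OO_Q]$ or of $[\Sub_Q]$.
The map $v$ is a bijection from the set of classes of spherical objects onto $\{(d,r)\in\ZZ^2\mid\gcd(5d,r)=1\}$.
\end{thm}

The Euler form on $K_Q$ is skew and factors through $v$, so it places no restriction on $\ch_2$ and $\ch_3$.
To control them, we spread a spherical object over the family of elliptic quintic curves in $Q$ and use the rotational symmetry of a pentagon of lines.

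\begin{thm}[see Section \ref{subsec: auteq}]\label{thm: auteq}
The group $\Gamma$ is free on its three generators and is isomorphic to the congruence subgroup $\Gamma_1(5)$.
For every exact autoequivalence $\Phi$ of $\D(Y)$ there are a unique $\gamma\in\Gamma$ and a unique sign such that $\Phi$ acts as $\pm\gamma$ on $K(Y)$ and on $K_Q$.
Thus the image of $\Auteq(\D(Y))$ in $\mathrm{GL}(K(Y))$ is $\{\pm1\}\times\Gamma_1(5)$, and
\[ \Auteq(\D(Y))\simeq\Auteq^{\pm}(\D(Y))\rtimes\Gamma_1(5), \]
where $\Auteq^{\pm}$ is the subgroup acting by $\pm1$ on $K(Y)$.
\end{thm}

The group $\Gamma_1(5)$ is known to occur as the K\"ahler monodromy group of elliptic quintics; see Knapp, Scheidegger and Schimannek \cite{KSS}.
Actions of fundamental groups of punctured spheres for $3$-fold flops are due to Donovan and Wemyss \cite{DW}.
For the local projective plane, Bayer and Macr\`{\i} \cite{BM} obtained $\Gamma_1(3)$ from the autoequivalences preserving a component of the stability manifold.
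No such condition is imposed on $\Phi$ above.

\subsection{Flop-flop=twist result}

Let $Y^o$ be the common open subset of $Y$ and $Y'$.
By a \textit{flop functor} we mean an exact equivalence $\Phi\colon\D(Y)\to\D(Y')$ such that $\Phi(F)|_{Y^o}\simeq F|_{Y^o}$ for all $F$.
Any two tilting bundles that agree on $Y^o$ give one.

\begin{thm}[see Section \ref{subsec: flop}]\label{thm: flop}
Let $\Phi_1,\Phi_2$ be flop functors.
There is a unique reduced word in the spherical twists $\ST_{\OO_Q(k)}^{\pm1}$, $\ST_{\Sub_Q(k)}^{\pm1}$ $(k\in\ZZ)$ that acts on $K(Y)$ as $\Phi_2^{-1}\circ\Phi_1$ does.
Every word in these twists is, as a functor, a composition of IW mutation functors and their inverses.
\end{thm}

We do not determine $\Auteq^{\pm}(\D(Y))$.
In particular, we do not prove that the first statement of Theorem \ref{thm: flop} holds as an isomorphism of functors, or that a spherical object is determined up to shift by its class.

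\subsection{Multi-mutation=twist result}

The next theorem is a statement about functors.
The NCCR in it is not assumed to be derived equivalent to $Y$.
The grading is only a convenience, since every NCCR of the completed singularity comes from a graded one (Section \ref{subsec: NCCR}).

\begin{thm}[see Sections \ref{subsec: loops}--\ref{subsec: example}]\label{thm: mutation}
Let $M=N\oplus X$ be a basic graded $R$-module giving an NCCR $\Lambda=\End_R(M)$, with $X$ indecomposable and $N\neq0$.
Let $s$ be the simple $\Lambda$-module attached to $X$, and let $\mu_N$ be the IW mutation that keeps $N$.
Then $\Ext^1_\Lambda(s,s)=0$, and exactly one of the following holds.
\begin{enumerate}
\item The module $s$ is spherical, the sequence $\mu_N^m(M)$ has minimal period four, and the composition of the four IW mutation functors is isomorphic to $\ST_s$.
\item We have $\Ext^2_\Lambda(s,s)\neq0$, and the modules $\mu_N^m(M)$, $m\in\ZZ$, are pairwise non-isomorphic.
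\end{enumerate}
Both cases occur among the NCCRs obtained from Segal's by IW mutations.
\end{thm}

\subsection{Plan of the article}

Section \ref{sect: prelim} collects the background.
Theorem \ref{thm: classes} is proved in Section \ref{sect: classes}, and the other three theorems in Section \ref{sect: twist}.
Section \ref{sect: quintics} establishes the facts on degenerate elliptic quintics used in Section \ref{sect: classes}.

\subsection{Notations}

The base field is $\CC$, and functors are $\CC$-linear.
\begin{itemize}
\item $\NN:=\Sub(-1)$ and $h:=c_1(\OO_Q(1))$. Bundles on $Q$ and their pull-backs to $Y$ have the same name.
\item $R=\bigoplus_{k\geq0}R_k$ with $R_k=H^0(Q,\Sym^k\NN^*)$, and $\mm:=R_{>0}$. We call $k$ the \textit{weight}.
\item $G:=\mathrm{Sp}(V)\times\Gm$, where $\Gm$ scales the fibers of $Y\to Q$.
\item $W:=R_1$. The zero scheme of $f\in W=H^0(Q,\NN^*)$ is $C_f\subset Q$, and $\UC\subset Q\times W$ is the universal zero scheme.
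\item Modules are right modules, and $\ST_E$ is the spherical twist around $E$.
\end{itemize}

\section{Preliminaries}\label{sect: prelim}

\subsection{The Abuaf flop}\label{subsec: Abuaf}

We have $\Sub^*\simeq\Sub(1)$, $\det\NN\simeq\omega_Q\simeq\OO_Q(-3)$ and $c_2(\NN)h=5$.
The collection $\Sub,\OO_Q,\OO_Q(1),\OO_Q(2)$ is full and exceptional.
In particular $\Sub$, $\Sub(-1)$ and $\Sub(-2)$ have no cohomology on $Q$.
By the Borel--Weil theorem, $W$ is an irreducible $\mathrm{Sp}(V)$-module of dimension $16$ and generates $R$.
The ring $R$ is Gorenstein of dimension five, with an isolated singularity at $\mm$.
Since $\NN^*$ is globally generated, $\UC$ is a vector bundle of rank $14$ over $Q$.

The Euler pairing between $K(Y)$ and $K_Q$ is perfect.
For $x,y\in K_Q$ with $v(x)=(d,r)$ and $v(y)=(d',r')$, the Koszul resolution and Riemann--Roch give
\begin{equation}\label{eq: euler}
\chi(x,y)=\int_Q\ch(x^\vee)\ch(y)\,c_2(\NN)=5(rd'-r'd).
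\end{equation}

The bundle
\[ \Tilt:=\OO_Y(-1)\oplus\OO_Y\oplus\OO_Y(1)\oplus\Sub(1) \]
is tilting, being a twist of the dual of the bundle in \cite{Seg16}.
Put $\Lambda_0:=\End_Y(\Tilt)$.
By Bott's theorem, $\RHom_Y(\Tilt,-)$ sends $\OO_Q(-1)$ and $\Sub_Q(-1)[2]$ to the simple modules attached to $\OO_Y(-1)$ and $\Sub(1)$.

\subsection{NCCRs and IW mutation}\label{subsec: NCCR}

A non-zero reflexive $R$-module $M$ \textit{gives an NCCR} if $\Lambda=\End_R(M)$ is maximal Cohen--Macaulay and has finite global dimension.
Then the global dimension is five, and $\Ext^i_\Lambda(A,B)\simeq\Ext^{5-i}_\Lambda(B,A)^*$ for bounded complexes $A,B$ of finitely generated modules, one of which has finite length cohomology \cite{IR08}.

A module giving an NCCR of the completion of $R$ at $\mm$ has no self-extensions, because the singularity is isolated.
By \cite[Proposition 6.1]{KMV}, a finitely generated module without self-extensions is the completion of a graded module.
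We therefore work with graded modules, for which Krull--Schmidt decompositions and minimal approximations exist, and we ignore shifts of the grading.

Let $M=N\oplus X$ be as in Theorem \ref{thm: mutation}.
Put $X_0:=X$, and define $X_{m+1}$ by
\[ 0\to X_{m+1}\to N_m\to X_m, \]
where $N_m\to X_m$ is a minimal right $(\add N)$-approximation.
We use the following results of \cite[Section 6]{IW14}.
Each $N\oplus X_m$ gives an NCCR.
The construction is inverse to the left mutation, so that $\mu_N(N\oplus X_{m+1})=N\oplus X_m$.
There is an equivalence
\[ \Phi_N\colon\D(\modu\End_R(N\oplus X_{m+1}))\to\D(\modu\End_R(N\oplus X_m)), \]
the \textit{IW mutation functor}.
Write $P_A$ for the projective module attached to a summand $A$.
Then $\Phi_N^{-1}$ is the identity on $\add P_N$, and it carries $P_{N_m}\to P_{X_m}$ to the natural map $P_{N_m}\to\operatorname{Cone}(P_{X_{m+1}}\to P_{N_m})$.

We need one chain of mutations from \cite{Hara}.

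\begin{prop}[{\cite[last step of the proof of Theorem 3.14, and Theorem 3.15]{Hara}}]\label{prop: Hara}
The equivalences $\RHom_Y(\Tilt,-)$ and $\RHom_Y(\Tilt(1),-)$ differ by a composition of four IW mutation functors.
The intermediate NCCRs come from tilting bundles, among them Segal's bundle and
\[ \Tilt^\flat:=\OO_Y\oplus\Sub(1)\oplus\Omega^1_{\PP^4}(2)|_Q\oplus\OO_Y(1). \]
\end{prop}

\begin{rem}
In \cite[Theorem 3.4]{Hara} the bundle $\OO_Y\oplus\OO_Y(-1)\oplus\OO_Y(-2)\oplus\Sub(k)$ is said to be tilting for $-2\leq k\leq1$.
This fails for $k=-2$ and $k=1$, since $H^1(Y,\Sub(-2))$ contains $H^1(Q,\Sym^2\Sub)=H^1(Q,\Omega_Q^1)\neq0$.
Proposition \ref{prop: Hara} depends only on the cases $k=-1,0$, which follow from \cite{Seg16}.
\end{rem}

\subsection{Spherical twists}

An object $E\in\D(Y)$ is \textit{spherical} if $\RHom_Y(E,E)\simeq\CC\oplus\CC[-5]$.
Its twist $\ST_E$ is an autoequivalence \cite{ST01}, and acts on classes by $x\mapsto x-\chi(E,x)[E]$.
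The sheaves $\OO_Q(k)$ and $\Sub_Q(k)$ are spherical, because $\NN$ and $\Sub^*\otimes\Sub\otimes\NN$ have no cohomology on $Q$ (see also \cite[Section 4]{Hara}).

\begin{lem}\label{lem: equivariant}
A spherical object $E$ is supported on $Q$, and is represented by a bounded $G$-equivariant complex with terms in $\add\Tilt$.
\end{lem}

\begin{proof}
We follow the usual argument for exceptional objects \cite{Pol}.
As $R$ acts on $\End(E)=\CC$ through a character, $E$ is supported on one fiber of $Y\to\operatorname{Spec}R$.
The complexes $\RHom(E,g^*E)$ are therefore the fibers of a perfect complex on $G$, which is $\OO\oplus\OO[-5]$ near the identity.
Hence $\mathrm{id}_E$ extends to isomorphisms $E\simeq g^*E$ for $g$ near the identity.
Since $G$ is connected, $E\simeq g^*E$ for all $g$, and so the fiber in question is $Q$.

The pairs consisting of $g$ and such an isomorphism form a central extension of the algebraic group $G$ by $\Gm$.
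It splits, because $G$ is the product of a simply connected group and a torus.
A splitting is a descent datum, which is effective since $E$ has no negative self-extensions \cite[3.2.4]{BBD}.
Finally, take a finite equivariant projective resolution of $\RHom_Y(\Tilt,E)$ over $\Lambda_0$.
\end{proof}

\subsection{Kn\"orrer periodicity and curves of genus one}

Let $\mathcal{V}$ be a vector bundle on a smooth quasi-projective variety, and let $f$ be a regular section of $\mathcal{V}^*$ with zero scheme $Z$.
View $f$ as a function on $\Tot(\mathcal{V})$, and give the fiber coordinates degree two.
A \textit{graded matrix factorization} is a graded bundle on $\Tot(\mathcal{V})$ with an endomorphism $D$ of degree one such that $D^2=f$.

\begin{thm}[\cite{Isik,Shi}]\label{thm: Knorrer}
Pull-back from $Z$ to $\Tot(\mathcal{V}|_Z)$, followed by push-forward to $\Tot(\mathcal{V})$, is an equivalence from $\D(Z)$ to the derived category of graded matrix factorizations of $f$.
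\end{thm}

For a use of this theorem in the study of another simple flop, see \cite{DHKR}.

\begin{thm}[{\cite[Section 4]{BK}}]\label{thm: BK}
Let $C$ be an integral projective curve of arithmetic genus one.
A perfect complex $F$ on $C$ with $\RHom(F,F)\simeq\CC\oplus\CC[-1]$ is a shift of a stable vector bundle or of the structure sheaf of a smooth point.
\end{thm}

On reducible cycles of rational curves there are many such complexes that are not shifts of sheaves \cite{Opp}.
We will exclude them by symmetry.

\section{Spherical objects and elliptic quintics}\label{sect: classes}

\subsection{The group generated by the twists}

By Lemma \ref{lem: equivariant}, the spherical objects generate exactly the thick subcategory of complexes supported on $Q$.
So every autoequivalence acts on $K_Q$, preserving $\chi$.
By \eqref{eq: euler}, the radical of $\chi$ is the kernel of the surjection $v\colon K_Q\to\ZZ^2$.
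This gives a homomorphism $\rho\colon\Auteq(\D(Y))\to\mathrm{SL}_2(\ZZ)$, with
\[
\rho(\LB)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\rho(\ST_{\OO_Q})=\begin{pmatrix}1&0\\-5&1\end{pmatrix},\quad
\rho(\ST_{\Sub_Q})=\begin{pmatrix}11&5\\-20&-9\end{pmatrix}.
\]

\begin{prop}\label{prop: Gamma}
The group $\Gamma$ is free on $\LB,\ST_{\OO_Q},\ST_{\Sub_Q}$, and $\rho$ maps it isomorphically onto $\Gamma_1(5)$.
Every vector $(d,r)$ with $\gcd(5d,r)=1$ is in the $\Gamma$-orbit of $\pm(0,1)$ or $\pm(-1,2)$.
\end{prop}

\begin{proof}
The three matrices lie in $\Gamma_1(5)$.
In the orbit of a primitive vector, choose $(d,r)$ with $|r|$ minimal.
If $r\neq0$, use $\LB$ to arrange that $t:=d/r$ lies in $[-3/5,2/5]$.
The functors $\ST_{\OO_Q}^{\pm1}$ multiply $r$ by $1\mp5t$, and $\ST_{\Sub_Q}^{\pm1}$ multiply it by $1\mp20(t+1/2)$.
Minimality thus excludes $0<|t|<2/5$ and $0<|t+1/2|<1/10$.
So $(d,r)$ is one of $\pm(1,0)$, $\pm(0,1)$, $\pm(-1,2)$, or is congruent to $(\pm2,0)$ modulo $5$.
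This proves the last statement.

It also shows that any primitive vector congruent to $(1,0)$ modulo $5$ is in the orbit of $(1,0)$.
The stabilizer of $(1,0)$ in $\mathrm{SL}_2(\ZZ)$ is generated by $\rho(\LB)$, so $\rho(\Gamma)=\Gamma_1(5)$.
Now $\Gamma_1(5)$ embeds in $\mathrm{PSL}_2(\ZZ)$ as a torsion free subgroup of index $12$, so it is free of rank three.
Any three generators of such a group form a basis.
\end{proof}

\subsection{Spreading out a spherical object}

\begin{prop}\label{prop: spread}
For a spherical object $E$ there is a perfect complex $\EE$ on $\UC$ with the following properties.
\begin{enumerate}
\item Its class is the pull-back of $[E]\in K_Q=K(Q)$.
\item If $C_f$ is a curve, the derived restriction $\EE_f$ of $\EE$ to $C_f$ satisfies $\RHom(\EE_f,\EE_f)\simeq\CC\oplus\CC[-1]$.
\item If in addition $g\in G$ fixes $f$, then $g^*\EE_f\simeq\EE_f$.
\end{enumerate}
\end{prop}

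\begin{proof}
Let $(K,D_0)$ be a complex as in Lemma \ref{lem: equivariant}, and let $w\in W^*\otimes R_1$ be the tautological function on $Y\times W$.
We construct higher homotopies in the sense of \cite{Eis}, that is, $G$-invariant elements
\[ D_k\in\Sym^kW^*\otimes\Hom_Y^{1-2k}(K,K)\quad\text{such that}\quad \Bigl(\sum_{k\geq0}D_k\Bigr)^2=w. \]
The complex $\Hom_Y^\bullet(K,K)$ computes $\Ext^*(E,E)$.
The obstruction to finding $D_k$ therefore lies in $\Sym^kW^*\otimes\Ext^{2-2k}(E,E)$.
For $k=1$ it is the action of $w$, which is zero because $\mm$ annihilates $\End(E)$.
For $k\geq2$ the group vanishes.
Invariant solutions exist since $G$ is reductive, and the sum $D=\sum D_k$ is finite since $K$ is bounded.

Grade $K$ by the \textit{total degree}, which is the cohomological degree plus twice the weight, and give the functions on $W$ total degree zero.
Then $(K(-3)\boxtimes\OO_W,D)$ is a graded matrix factorization of $w$.
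Let $\EE\in\D(\UC)$ correspond to it under Theorem \ref{thm: Knorrer}.
It is perfect, as $\UC$ is smooth.

If $C_f$ is a curve, then $\UC\to W$ is flat near $f$.
By base change, $\EE_f$ corresponds to the factorization $(K(-3),D(f))$ of $f$.
This gives (3).
Filtering by cohomological degree gives a spectral sequence from $\Ext^*(E,E)$ to $\Ext^*(\EE_f,\EE_f)$.
The volume form of $Y$ has weight $2$, so $\Ext^5(E,E)$ has weight $-2$ and total degree $1$.
The identity, in total degree $0$, is a cocycle.
Hence the sequence degenerates, which gives (2).

For (1), restrict the factorization to $Q\times W$.
The result is the push-forward of $\EE$, presented as a $\Gm$-equivariant complex.
Its cohomology sheaves define a lift $e'\in K^{\Gm}(\UC)=K(Q)[q^{\pm1}]$ of $[\EE]$, where $q$ records the weight.
Let $e\in K(Q)[q^{\pm1}]$ be the equivariant class of $E$.
The Koszul resolutions of $\UC\subset Q\times W$ and $Q\subset Y$ give
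\[ e'\cdot\lambda_{-1}(q^{-1}\NN)=e\cdot\lambda_{-1}(q\NN^*)\cdot\det\NN=q^2e\cdot\lambda_{-1}(q^{-1}\NN). \]
The element $\lambda_{-1}(q^{-1}\NN)=1-q^{-1}\NN+q^{-2}\det\NN$ is not a zero divisor.
So $e'=q^2e$, and (1) follows on setting $q=1$.
\end{proof}

\subsection{The pentagon}

Let $W^\sharp\subset W$ be the open set where $C_f$ is an integral curve or a nodal cycle of smooth rational curves.
Let $\UC^\sharp\subset\UC$ be its preimage.
The following facts are proved in Section \ref{sect: quintics}.

\begin{prop}\label{prop: geometry}
\begin{enumerate}
\item There are $f_0\in W$ and $g\in G$ fixing $f_0$ such that $C_{f_0}$ is a cycle of five lines, on which $g$ acts as a rotation of order five.
\item The locus of reducible curves in $W^\sharp$ is a finite union of irreducible locally closed subsets $W_\tau$. Each has $f_0$ in its closure, and admits a smooth surjection $T\to W_\tau$ over which the family of curves is constant.
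\item The pull-back $K(Q)\to K(\UC^\sharp)$ is injective.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop: bundle}
Let $E$ be spherical with $v(E)=(d,r)$.
Then $\gcd(5d,r)=1$, and $\EE|_{\UC^\sharp}$ is a shift of a vector bundle.
\end{prop}

\begin{proof}
For general $f$, the curve $C_f$ is a smooth elliptic quintic, and $\EE_f$ is a simple object of rank $r$ and degree $5d$.
These integers are therefore coprime.
In particular $r\neq0$.

Call $f\in W^\sharp$ \textit{good} if $\EE_f$ is a shift of a vector bundle.
This is an open condition, and it suffices to show that it always holds.
If $C_f$ is integral, it holds by Theorem \ref{thm: BK}.

Next consider $f_0$.
The rotation acts freely, so the quotient map $p\colon C_{f_0}\to\overline{C}$ is \'etale, and $\overline{C}$ is an irreducible nodal curve of arithmetic genus one.
By Proposition \ref{prop: spread} we have $p^*p_*\EE_{f_0}\simeq\EE_{f_0}^{\oplus5}$.
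Hence $p_*\EE_{f_0}$ has self-extensions only in degrees $0$ and $1$.
Its endomorphism ring is a twisted group algebra of $\ZZ/5$, so it is $\CC^5$.
Thus $p_*\EE_{f_0}$ is a sum of five simple perfect complexes $F_i$.
By Serre duality each $F_i$ satisfies the hypothesis of Theorem \ref{thm: BK}.
Now $\EE_{f_0}$ is a summand of some $p^*F_i$ and has non-zero rank, so $f_0$ is good.

By openness, each $W_\tau$ contains good points.
It remains to show that goodness is locally constant on $T$, where the family is $C\times T$.
Fix $t_0\in T$.
Near the point $(\OO_C,t_0)$ of $\Pic^0(C)\times T$, the complexes $\RHom(\EE_{t_0}\otimes L,\EE_t)$ are the fibers of a complex $[\OO\xrightarrow{u}\OO]$ in degrees $0,1$.
The derivative of $u$ along $\Pic^0(C)$ is, up to sign, the natural map $H^1(\OO_C)\to\Ext^1(\EE_{t_0},\EE_{t_0})$.
This map is non-zero, since its composite with the trace is multiplication by $r$.
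So $\{u=0\}$ is \'etale over $T$ near the base point.
On $\{u=0\}$ the identity of $\EE_{t_0}$ extends to morphisms $\EE_{t_0}\otimes L\to\EE_t$, and these are isomorphisms near the base point.
Hence $\EE_t$ is a line bundle twist of $\EE_{t_0}$ for all $t$ near $t_0$.
\end{proof}

\subsection{The classes of spherical objects}

\begin{prop}\label{prop: kernel}
A spherical object with $v(E)=(k,1)$ has class $[\OO_Q(k)]$.
Consequently, the kernel of $\rho$ acts trivially on $K_Q$ and on $K(Y)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: bundle}, $\EE|_{\UC^\sharp}$ is an even shift of a line bundle.
The map $\Pic(Q)=\Pic(\UC)\to\Pic(\UC^\sharp)$ is surjective.
So Propositions \ref{prop: spread} (1) and \ref{prop: geometry} (3) show that $[E]$ is the class of a line bundle on $Q$, which must be $\OO_Q(k)$.

If $\rho(\Phi)=1$, this applies to $E=\Phi(\OO_Q(k))$.
The classes $[\OO_Q(k)]$ span $K_Q\otimes\QQ$, so $\Phi$ acts trivially on $K_Q$, and hence on its dual $K(Y)$.
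\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classes}]
Let $E$ be spherical.
By Propositions \ref{prop: bundle} and \ref{prop: Gamma}, after applying an element of $\Gamma$ and a shift we may assume that $v(E)$ is $(0,1)$ or $(-1,2)$.
In the first case $[E]=[\OO_Q]$ by Proposition \ref{prop: kernel}.
In the second case $\rho(\ST_E)=\rho(\ST_{\Sub_Q})$, so the two twists agree on $K_Q$ by the same proposition.
This means that $\chi(E,x)[E]=\chi(\Sub_Q,x)[\Sub_Q]$ for all $x\in K_Q$, and \eqref{eq: euler} gives $[E]=[\Sub_Q]$.
Thus $v(E)$ determines $[E]$.
Every pair with $\gcd(5d,r)=1$ occurs, by Proposition \ref{prop: Gamma}.
\end{proof}

\section{Flop-flop=twist and multi-mutation=twist results}\label{sect: twist}

\subsection{The action of all autoequivalences}\label{subsec: auteq}

\begin{proof}[Proof of Theorem \ref{thm: auteq}]
Let $A$ be the image of $\Auteq(\D(Y))$ in $\mathrm{GL}(K_Q)$.
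By Proposition \ref{prop: kernel}, $\rho$ embeds $A$ in $\mathrm{SL}_2(\ZZ)$.
By Theorem \ref{thm: classes}, $A$ preserves the set of primitive vectors $(d,r)$ with $5\nmid r$.
Together with Proposition \ref{prop: Gamma}, this gives
\[ \{\pm1\}\times\Gamma_1(5)\subset A\subset\Gamma_0(5). \]
The outer groups differ by index two, so we only have to exclude $A=\Gamma_0(5)$.

The classes in $K_Q$ fixed by $\LB$ are the multiples of the class of a point, and the twists fix these too.
Since $\Gamma_1(5)$ is normal in $A$, the group $A$ acts on this rank one lattice.
We obtain a character $A/\Gamma_1(5)\to\{\pm1\}$ that takes the value $-1$ on the shift functor, that is, on the matrix $-1$.
But $-1$ is a square in $\Gamma_0(5)/\Gamma_1(5)=(\ZZ/5)^\times$.
Hence $A=\{\pm1\}\times\Gamma_1(5)$.
The remaining statements follow from Proposition \ref{prop: Gamma} and the duality between $K_Q$ and $K(Y)$.
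\end{proof}

\subsection{Absence of loops}\label{subsec: loops}

Let $M=N\oplus X$, $\Lambda$ and $s$ be as in Theorem \ref{thm: mutation}, and let $e\in\Lambda$ be the idempotent of $N$.
Detecting loops in Hochschild homology is an idea of Lenzing \cite{Len}; see also \cite{ILP}.
Here we combine it with a comparison between $\Lambda$ and $\Lambda_0$.
Hochschild homology is taken over $\CC$, and $B\colon\HH_0\to\HH_1$ is the Connes operator.
As $R$ is normal, the generic matrix trace defines a map $\tr\colon\HH_0(\Lambda)\to R$.

\begin{lem}\label{lem: traceless}
The operator $B$ vanishes on the kernel of $\tr\colon\HH_0(\Lambda)\to R$.
\end{lem}

\begin{proof}
First take $\Lambda=\Lambda_0$, with idempotents $e_{-1},e_0,e_1,e_{\Sub}$.
The simple module at $e_{\Sub}$ is spherical, so it has no self-extensions in degree one.
Hence every endomorphism of $\Sub(1)$ is a scalar plus maps that factor through the three line bundles.
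Next, the products $H^0(Y,\OO_Y(1))\cdot H^0(Y,\OO_Y(-1))$ span an $\mathrm{Sp}(V)$-stable ideal that meets $R_1$ non-trivially, so this ideal contains $\mm$.
Thus $[ae_{\pm1}]=[ae_0]$ for $a\in\mm$.
It follows that $\HH_0(\Lambda_0)$ is spanned by $\mm[e_0]$ and the classes of the four idempotents.
A traceless class is therefore a linear combination of classes of idempotents, and $B$ kills these.

For general $\Lambda$, put $M_0:=H^0(Y,\Tilt)$.
Since $\Lambda_0$ has finite global dimension, the bimodule $\Hom_R(M_0,M)$ defines an $R$-linear dg functor from perfect $\Lambda$-complexes to perfect $\Lambda_0$-complexes.
It is an equivalence away from $\mm$.
It induces a morphism $\theta\colon H(\Lambda)\to H(\Lambda_0)$ of Hochschild complexes in the derived category of $R$-modules.
On homology, $\theta$ commutes with $B$ and with $\tr$.
It is therefore enough to show that $\theta$ is injective on $\HH_1=H^{-1}$.

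Hochschild homology commutes with central localization, so the fiber of $\theta$ is supported at $\mm$.
The map from this fiber to $H(\Lambda)$ thus factors through $\mathrm{R}\Gamma_\mm H(\Lambda)$.
The bimodule $\Lambda$ has projective dimension five, because the simple bimodules are the $\Hom_\CC(s',s'')$ with $s',s''$ simple, and
\[ \Ext^i_{\Lambda\otimes\Lambda^{\mathrm{op}}}(\Lambda,\Hom_\CC(s',s''))=\Ext^i_\Lambda(s',s''). \]
Hence $H(\Lambda)$ is represented by a complex of maximal Cohen--Macaulay $R$-modules in degrees $-5,\dots,0$.
Each term has local cohomology only in degree five, so $H^{-1}(\mathrm{R}\Gamma_\mm H(\Lambda))=0$.
This proves the injectivity.
\end{proof}

\begin{prop}\label{prop: loops}
We have $\Ext^1_\Lambda(s,s)=0$, and hence $\Lambda/\Lambda e\Lambda=\CC$.
\end{prop}

\begin{proof}
A non-split self-extension gives a surjection $\Lambda\to\CC[\varepsilon]/(\varepsilon^2)$ that kills $e$.
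Choose a preimage $a$ of $\varepsilon$.
Subtracting $\tr(a)e/\operatorname{rank}N$, we may assume that $\tr(a)=0$.
Then $B[a]=0$ by Lemma \ref{lem: traceless}.
However, its image in $\HH_1(\CC[\varepsilon]/(\varepsilon^2))$ is the non-zero K\"ahler differential $d\varepsilon$.

The algebra $\Lambda/\Lambda e\Lambda$ is supported at $\mm$, so it is finite dimensional and local.
Its simple module has no self-extensions, so it equals $\CC$.
\end{proof}

\subsection{Periodic mutations}

\begin{prop}\label{prop: periodic}
If $X_p\simeq X$ for some $p\geq1$, then $s$ is spherical and $p\geq4$.
\end{prop}

\begin{proof}
Splicing the approximation sequences and applying $\Hom_R(M,-)$ gives a complex of projective $\Lambda$-modules
\[ P^\bullet=[P_X\to P_{N_{p-1}}\to\cdots\to P_{N_0}\to P_X]. \]
By the approximation property, $P^\bullet e$ is exact.
Proposition \ref{prop: loops} then shows that $H^j(P^\bullet)\simeq s\otimes H^j$ for finite dimensional vector spaces $H^j$.
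Moreover $\RHom(P^\bullet,s)=\CC\oplus\CC[-p-1]$.
In particular $P^\bullet$ is not exact.
Its terms have depth five and its cohomology has finite length, so the acyclicity lemma gives $p+1\geq5$.

By Serre duality, $\Ext^*(s,P^\bullet)$ has total dimension two.
Put $n:=\sum_j\dim H^j$ and $u:=\dim\Ext^2(s,s)=\dim\Ext^3(s,s)$.
The spectral sequence
\[ E_2^{i,j}=\Ext^i(s,s)\otimes H^j\Rightarrow\Ext^{i+j}(s,P^\bullet) \]
lives in the columns $i=0,2,3,5$, whose total dimensions are $n,un,un,n$.
The lowest non-zero term of column $0$ and the highest non-zero term of column $5$ survive.
They exhaust the abutment, so columns $2$ and $3$ must die entirely.
No differential connects these two adjacent columns.
The differentials leaving column $0$ have total rank at most $n-1$, and so do those entering column $5$.
Hence $2un\leq2(n-1)$, which forces $u=0$.
\end{proof}

The converse follows the pattern of \cite[Theorem 4.9]{Hara}.

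\begin{prop}\label{prop: four}
If $s$ is spherical, then $X_4\simeq X$ and $\Phi_N^4\simeq\ST_s$.
\end{prop}

\begin{proof}
By sphericity and Serre duality, the minimal projective resolution of $s$ has the form
\[ 0\to P_X\to P_{N_3}\to P_{N_2}\to P_{N_1}\to P_{N_0}\to P_X\to s\to0,\qquad N_i\in\add N. \]
It comes from a complex $X\to N_3\to\cdots\to N_0\to X$.
As $se=0$, the map $N_0\to X$ and the maps from $N_1,N_2,N_3$ to the successive kernels are minimal right $(\add N)$-approximations.
So $X_4\simeq X$.

By Section \ref{subsec: NCCR}, $\Phi_N^{-4}$ is the identity on $\add P_N$ and sends $P_X$ to
\[ [P_X\to P_{N_3}\to\cdots\to P_{N_0}]\simeq\ker(P_X\to s). \]
The inverse twist $\ST_s^{-1}$ does the same.
Both functors are given by complexes of bimodules.
Hence $\ST_s\circ\Phi_N^{-4}$ is induced by an automorphism $\alpha$ of $\Lambda$ that is the identity on $e\Lambda e$.
The restriction of $\alpha$ to $\Lambda e=\Hom_R(N,M)$ is $e\Lambda e$-linear.
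We have $\End_{e\Lambda e}(\Lambda e)=\Lambda$, since both sides are reflexive and agree away from $\mm$.
So this restriction is left multiplication by a unit, and $\alpha$ is conjugation by that unit.
An inner automorphism induces the identity functor.
\end{proof}

Since mutation is invertible, Propositions \ref{prop: loops}--\ref{prop: four} prove the dichotomy in Theorem \ref{thm: mutation}.

\subsection{A mutation of infinite order}\label{subsec: example}

Case (1) of Theorem \ref{thm: mutation} occurs for $\Lambda_0$.
The next result completes the proof of that theorem.

\begin{prop}
Let $M'$ be obtained from $H^0(Y,\Tilt^\flat)$ by one left mutation of the summand $H^0(Y,\OO_Y(1))$.
The simple $\End_R(M')$-module attached to the summand $R$ is not spherical.
\end{prop}

\begin{proof}
Bott's theorem and the Euler sequence show that the simple modules of $\End_Y(\Tilt^\flat)$ attached to $\OO_Y$ and $\OO_Y(1)$ correspond to $s_0=\OO_Q$ and $s_1=\OO_Q(-2)[3]$.
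We have
\[ \Ext^1_Y(s_0,s_1)=H^3(Q,\NN(-2))\simeq H^0(Q,\Sub^*)^*\simeq\CC^4. \]
As there are no loops, $R$ has multiplicity four in the minimal left approximation of $H^0(Y,\OO_Y(1))$.
The classes of the simple modules are dual to those of the indecomposable projective modules.
So, transported to $Y$ by the mutation functor, the new simple module attached to $R$ has class
\[ [s_0]+4[s_1]=[\OO_Q]-4[\OO_Q(-2)]. \]
Its twist $[\OO_Q(3)]-4[\OO_Q(1)]$ has $v=(-1,-3)$ and $\ch_2=\frac52h^2$.
The spherical object $\ST_{\OO_Q}^{-1}(\Sub_Q)$ has class $[\Sub_Q]-5[\OO_Q]$, with the same $v$ and with $\ch_2=0$.
By Theorem \ref{thm: classes}, the former class is not spherical.
\end{proof}

\subsection{Flop functors}\label{subsec: flop}

\begin{proof}[Proof of Theorem \ref{thm: flop}]
Let $\Gamma'$ be the kernel of the homomorphism $\Gamma\to\ZZ$ counting the exponent of $\LB$.
By Proposition \ref{prop: Gamma}, it is freely generated by the conjugates of the two twists by powers of $\LB$.
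These are the $\ST_{\OO_Q(k)}$ and $\ST_{\Sub_Q(k)}$.

By Theorem \ref{thm: auteq}, $\Phi_2^{-1}\circ\Phi_1$ acts on $K(Y)$ as $\pm\LB^k\gamma$ for a unique sign, $k\in\ZZ$ and $\gamma\in\Gamma'$.
Both $\Phi_2^{-1}\circ\Phi_1$ and $\gamma$ preserve the restriction of objects to $Y^o$.
As $Q$ has codimension two, they preserve the rank and the determinant of $[\OO_Y]$.
Hence the sign is $+$ and $k=0$.

For the second statement, identify $\D(Y)$ with $\D(\modu\Lambda_0)$ using $\Tilt$.
The objects $\OO_Q(k)$ and $\Sub_Q(k)[2]$ are simple modules for the tilting bundle $\Tilt(k+1)$.
By Proposition \ref{prop: four}, their twists are compositions of four IW mutation functors for that bundle.
Proposition \ref{prop: Hara} and its twists by line bundles connect $\RHom_Y(\Tilt(k+1),-)$ to $\RHom_Y(\Tilt,-)$ by IW mutation functors and their inverses.
\end{proof}

\section{Degenerations of elliptic quintics}\label{sect: quintics}

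This section proves Proposition \ref{prop: geometry}.
Let $W^{\mathrm{red}}\subset W$ be the open set where $C_f$ is a reduced curve.

\subsection{Reduced curves}

\begin{lem}\label{lem: Serre}
The curves $C_f$ with $f\in W^{\mathrm{red}}$ are exactly the connected reduced Gorenstein curves $C\subset Q$ of degree five that span $\PP^4$ and satisfy $\omega_C\simeq\OO_C$.
Such a curve is embedded by a complete linear system and lies on a five-dimensional space of quadrics.
The map $f\mapsto C_f$ is an open immersion of $W^{\mathrm{red}}/\Gm$ in the Hilbert scheme of $Q$.
\end{lem}

\begin{proof}
The properties of $C=C_f$ follow from adjunction and the resolution
\[ 0\to\OO_Q(-3)\to\NN\to I_C\to0. \]
Tensoring it with $\NN^*$ gives $\mathrm{R}\Gamma(I_C\otimes\NN^*)=\CC f$.
So $C$ determines $f$ up to a scalar, and $H^0(N_{C/Q})=W/\CC f$.
The map to the Hilbert scheme thus has smooth source, is injective, and is bijective on tangent spaces.
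Hence it is an open immersion.

Conversely, for $C$ as in the statement, the Serre construction gives a rank two bundle
\[ 0\to\OO_Q\to F\to I_C(3)\to0. \]
The bundle $F(-2)$ has no cohomology, because $I_C(1)$ has none.
By Serre duality, neither has $F(-4)$.
The same holds for $F(-3)$, because the extension class identifies $H^2(I_C)$ with $H^3(\OO_Q(-3))$.
So $F(-2)$ lies in $\langle\OO_Q,\OO_Q(1),\OO_Q(2)\rangle^\perp=\langle\Sub\rangle$, and $F\simeq\Sub(2)=\NN^*$.
\end{proof}

It follows that \textit{every small deformation of the abstract curve $C_f$, $f\in W^{\mathrm{red}}$, occurs in the family $\UC\to W$ near $f$}, \'etale locally on the base of the deformation.
Indeed, $\OO_C(1)$ extends since $H^2(\OO_C)=0$, and its sections extend since $H^1(\OO_C(1))=0$.
The equation of $Q$ extends since $H^0(\PP^4,\OO(2))\to H^0(\OO_C(2))$ is surjective, and the resulting family of smooth quadrics is \'etale locally trivial.

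By \cite[Lemma 3.3]{Smy}, a connected reduced Gorenstein curve with trivial dualizing sheaf and $n\geq2$ components is either a nodal cycle of $n$ smooth rational curves, or a union of $n$ smooth rational curves through an elliptic $n$-fold point.
For $n=2$ this point is a tacnode.
The \textit{type} $\tau$ of a reducible $C_f$ records which curve occurs and the degree of each component.
Let $W_\tau$ be the corresponding locus.

\begin{lem}\label{lem: strata}
If non-empty, $W_\tau$ is irreducible and locally closed.
Its codimension is $n$ for a cycle and $n+1$ for an elliptic $n$-fold point.
The family of curves becomes constant over a smooth cover of $W_\tau$.
\end{lem}

\begin{proof}
Fix $C$ of type $\tau$.
The identity component of $\Aut(C)$ is $\Gm^n$ in the first case and $\Gm\ltimes\mathbb{G}_a^n$ in the second.
It acts transitively on the one-dimensional space of line bundles of a given positive multidegree.
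So the curves of type $\tau$ lie in one $\mathrm{PGL}_5$-orbit, and the stabilizer $A_\tau$ of $C$ has dimension $n-1$ or $n$ respectively.

Consider $T':=\{u\in\mathrm{PGL}_5\mid u(C)\subset Q\}$.
Through $u\mapsto u^{-1}(Q)$, it is an $\mathrm{SO}_5$-torsor over an open subset of the $\PP^4$ of quadrics containing $C$.
So it is smooth and irreducible of dimension $14$.
By Lemma \ref{lem: Serre}, it is also an $A_\tau$-torsor over $W_\tau/\Gm$.
This gives the codimension $1+\dim A_\tau$, and the pull-back of $T'$ to $W_\tau$ is the required cover.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: geometry} (1) and (2)]
Choose coordinates $x_i$, $i\in\ZZ/5$, in which $Q$ is the smooth quadric $\sum x_ix_{i+2}=0$.
It contains the pentagon formed by the lines that join consecutive coordinate points.
By Lemma \ref{lem: Serre}, this pentagon is $C_{f_0}$ for some $f_0$.
The cyclic permutation of the coordinates preserves $Q$, so it lifts to $\mathrm{Sp}(V)$, and it fixes $f_0$ up to a scalar.
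Correcting the scalar by an element of $\Gm$ gives (1).

Smoothing suitable nodes of the pentagon produces cycles of every type.
So (2) follows from Lemma \ref{lem: strata} and the observation on deformations above.
\end{proof}

\subsection{Non-reduced curves and surfaces}

\begin{lem}\label{lem: nonreduced}
The part of $\UC$ lying over $W\setminus W^{\mathrm{red}}$ has codimension at least four.
\end{lem}

\begin{proof}
Recall that $\dim\UC=17$.
Since $H^0(\Sub)=0$, a section $f$ that vanishes on a surface is the product of a linear form and a section of $\Sub^*$.
Such $f$ form a set of dimension at most $8$, whose preimage has dimension at most $11$.

Now let $C_f$ be a non-reduced curve.
It is Cohen--Macaulay of degree five, so it has a multiple component $Z$ that is a line or a smooth conic.
In terms of degrees on $Z\simeq\PP^1$, we have
\[
\begin{array}{lll}
\text{line:} & N_{Z/Q}=\OO\oplus\OO(1), & \NN^*|_Z=\OO(1)\oplus\OO(2),\\
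\text{conic:} & N_{Z/Q}=\OO(2)^{\oplus2}, & \NN^*|_Z=\OO(3)^{\oplus2}.
\end{array}
\]
The global sections of $\Sub^*$, $\OO_Q(1)$ and $I_Z(1)$ surject onto those of $\Sub^*|_Z$, $\OO_Q(1)|_Z$ and $N^*_{Z/Q}\otimes\OO_Q(1)$.
Multiplication of sections of globally generated bundles on $\PP^1$ is surjective.
So both maps
\[ W\to H^0(\NN^*|_Z),\qquad H^0(I_Z\otimes\NN^*)\to\Hom(N_{Z/Q},\NN^*|_Z) \]
are surjective.
By the first, the pairs $(Z,f)$ with $Z\subset C_f$ form a family of dimension $3+16-5=14$ for lines and $6+16-8=14$ for conics.

The second map sends $f$ to its normal derivative, whose determinant vanishes identically if $Z$ is a multiple component.
For a conic the derivative is a pencil of $2\times2$ matrices, and requiring two generators of the pencil to be singular already has codimension two.
For a line the determinant is $ad-bc$, with $a,d$ linear, $b$ quadratic and $c$ constant, and its vanishing has codimension three.
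So these $f$ form a set of dimension at most $12$, whose preimage has dimension at most $13$.
\end{proof}

\subsection{Application to the Grothendieck group}

\begin{proof}[Proof of Proposition \ref{prop: geometry} (3)]
The group $K(Q)=K(\UC)$ is torsion free, and $\CH^i(\UC)=\CH^i(Q)$ vanishes for $i>3$.
So it is enough to show that $\CH^i(\UC)_\QQ\to\CH^i(\UC^\sharp)_\QQ$ is injective for $i\leq3$.

By Lemmas \ref{lem: strata} and \ref{lem: nonreduced}, $\UC\setminus\UC^\sharp$ has codimension at least three, and its components of codimension three come from the tacnodal curves.
The two components of a tacnodal curve have distinct degrees $d$ and $5-d$.
Let $Z_d\subset\UC$ be the closure of the union of these components of degree $d$.
It remains to show that each non-empty $Z_d$, which is irreducible of codimension three, has torsion class in $\CH^3(\UC)$.

Define $\Sigma_d\subset\UC$ in the same way, using cycles with two components.
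It is irreducible of codimension two.
The deformation $y^2=(x^2-az^2)^2$ of the tacnodal curve $y^2=x^4$ in $\PP(1,1,2)$ shows that $Z_d\subset\Sigma_d$.
A limit of components of degree $d$ has degree $d$, so $\Sigma_d$ contains no $Z_{d'}$ with $d'\neq d$.

Write the $j$-invariant of $C_f$ as a quotient $\varphi/\psi$ of coprime polynomials on $W$.
Near a point where $C_f$ is a nodal cycle, $j$ extends to a morphism to $\PP^1$ with value $\infty$.
To see this, add \'etale local sections to make the family stable and map to $\overline{M}_{1,1}$.
Hence $\varphi$ does not vanish at such a point.
On the other hand, $\varphi$ vanishes at tacnodal curves, since they are limits of the curves $y^2=x^4+axz^3$, which have $j=0$.

No fiber meeting $\Sigma_d$ is an integral curve.
So $\varphi|_{\Sigma_d}$ has no zeros in $\UC^\sharp$, and it vanishes on $Z_d$.
Its divisor is therefore a positive multiple of $Z_d$, as required.
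\end{proof}

\end{document}
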